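\documentclass[10pt]{article}
\usepackage[a4paper, total={7in, 9in}]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\spt}{\mathsf{spt}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\Heat}{\mathsf{L}}
\newcommand{\F}{\mathcal{F}_\Lambda}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\mres}{\mathbin{\llcorner}}

\title{A Sharp Liouville Theorem for Graphical Mean Curvature Flow\\ in Arbitrary Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
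We prove that an ancient entire graphical solution $u:\R^n\times(-\infty,0]\to\R^m$ of mean curvature flow is constant as soon as $|u|\leq\Lambda\sqrt{-2t}+o(|x|+\sqrt{-t})$ for some $\Lambda<1$. Nothing is assumed on the slope, the curvature or the area. The shrinking helix shows that $\Lambda=1$ cannot be allowed, for any $n\geq1$ and $m\geq2$. We also obtain a local gradient estimate with the same sharp constant, and rigidity theorems for graphical shrinkers and translators. The main tool is a unique continuation theorem for integral varifolds that have at most one sheet over a plane and arbitrary vertical parts.
\end{abstract}

\medskip
\noindent
{\small\textbf{Keywords}: Mean curvature flow, higher codimension, Liouville theorem, unique continuation.

\smallskip
\noindent
\textbf{Msc2020}: 53E10, 35B53, 49Q20.}

\tableofcontents

\section{Introduction}

The graphs of a family of maps $u(\cdot,t):\R^n\to\R^m$ move by mean curvature exactly when
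\begin{equation}\label{MCF}
\partial_tu=g^{ij}\partial_{ij}u,\qquad g_{ij}:=\delta_{ij}+\partial_iu\cdot\partial_ju .
\end{equation}
For $m=1$, the gradient estimate of Bombieri, De Giorgi and Miranda \cite{BDM} has a parabolic counterpart \cite{ES,CM04}. Together with the curvature estimates of Ecker and Huisken \cite{EH}, it implies that a solution on $\R^n\times(-\infty,0]$ with $|u|\leq C(1+|x|+\sqrt{-t})$ is affine, however large $C$ is. For $m\geq2$ this is false, so one has to keep track of the constant in the growth condition.

\begin{definition*}
Let $\Lambda\geq0$. A smooth solution $u:\R^n\times(-\infty,0]\to\R^m$ of \eqref{MCF} is \emph{$\Lambda$-thin} if
\[
|u(x,t)|\leq\Lambda\sqrt{-2t}+o\big(|x|+\sqrt{-t}\big)\qquad\text{as }|x|+\sqrt{-t}\to\infty .
\]
\end{definition*}

The basic example is the shrinking helix of Altschuler and Grayson (see \cite{AG} and \cite[Section 3]{AAAW}), that is
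\begin{equation}\label{helix}
h(x,t):=r(t)(\cos x_1,\sin x_1,0,\dots,0),\qquad r^2+2\log r=1-2t .
\end{equation}
It solves \eqref{MCF} because $r'=-r/(1+r^2)$. For $t\leq0$ it satisfies $1\leq r(t)\leq\sqrt{-2t}+1$, so it is $1$-thin and not constant.

Rigidity theorems for ancient flows of higher codimension usually rule out such examples by restricting the tangent planes. Guan, Xu and Zhao \cite{GXZ} assume a bound on the slope. Qiu and Xin \cite{QX} treat flows of bounded slope that are uniformly area decreasing, and the area decreasing condition is also the setting of Wan's interior gradient estimate \cite{Wan}. M{\o}ller, Savas-Halilaj and Smoczyk \cite{MSS} prove slab theorems in arbitrary codimension under a condition on principal angles. For minimal submanifolds there are results that involve only the height, provided this is small. Examples are Savin's regularity theorem \cite{Sav}, the volume bounds of Colding and Minicozzi \cite{CM26}, and the mass bounds of Jiang and Xie \cite{JX}.

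This leaves the problem of deciding whether some non-constant ancient graph is thinner than the helix. Our main result is that there is none.

\begin{mainthm}\label{T1}
Let $n,m\geq1$ and let $u:\R^n\times(-\infty,0]\to\R^m$ be a $\Lambda$-thin solution of \eqref{MCF}. If $\Lambda<1$, then $u$ is constant.
\end{mainthm}

The point of the theorem is the range of $\Lambda$, which by \eqref{helix} is optimal for all $n\geq1$ and $m\geq2$. We are not aware of an earlier determination of this range in any dimension. When $\Lambda$ is close to $1$ the hypothesis does not make the flow a small perturbation of a plane at any scale.

Theorem \ref{T1} follows by scaling from a local estimate, in which the solution is not assumed to be smooth up to the final time.

\begin{mainthm}\label{T2}
For every $\Lambda\in[0,1)$ and $\eta>0$ there exists $\epsilon=\epsilon(n,m,\Lambda,\eta)\in(0,1)$ with the following property. If $u:B_1\times(-1,0)\to\R^m$ is a smooth solution of \eqref{MCF} and $|u(x,t)|\leq\Lambda\sqrt{-2t}+\epsilon$, then $|Du|\leq\eta$ on $B_{1/2}\times(-\epsilon^2,0)$.
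\end{mainthm}

This also fails for $\Lambda=1$. The rescaled helices $h_\epsilon(x,t):=\epsilon h(x/\epsilon,t/\epsilon^2)$ satisfy $|h_\epsilon|\leq\sqrt{-2t}+\epsilon$ and $|Dh_\epsilon|\geq1$.

For solitons, Theorem \ref{T1} gives rigidity with no hypothesis on the Gauss map. Translating graphs of codimension one that move parallel to their domain were studied in \cite{MOP}.

\begin{mainthm}\label{T3}
Let $U:\R^n\to\R^m$ be smooth.
\begin{enumerate}
\item If the graph of $U$ satisfies $H=-X^\perp/2$ and $\sup|U|<\sqrt2$, then $U\equiv0$.
\item If the graph of $U$ translates with unit velocity $e\in\R^n\times\{0\}$ and $\limsup_{|x|\to\infty}|U(x)|^2/|x|<2$, then $U$ is constant. For all $n,m\geq2$ there is a non-constant translator of this kind for which the $\limsup$ equals $2$.
\end{enumerate}
\end{mainthm}

Let us describe the proof of Theorem \ref{T2}. The first difficulty is that no area bound is given, so no weak limit of the graphs can be taken. We obtain one from the fact that the height and the horizontal coordinates solve the heat equation on the moving graph. The cut-off function we use increases with the height.

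\begin{mainthm}\label{T4}
For every $\Lambda\in[0,1)$ there exist $\epsilon_0,r_0\in(0,1)$ and $C_0>0$, depending only on $n$ and $\Lambda$, with the following property. If $u:B_1\times[-1,0]\to\R^m$ is a smooth solution of \eqref{MCF} and $|u|\leq\Lambda\sqrt{-2t}+\epsilon_0$, then for every $t\in[-r_0^2,0]$ the graph of $u(\cdot,t)$ over $B_{r_0}$ has area at most $C_0$.
\end{mainthm}

With Theorem \ref{T4} and Huisken's monotonicity formula, the problem becomes that of classifying the self-shrinking varifolds that arise as limits of thin graphs. These need not be graphs. They can have vertical parts, on which the projection to $P:=\R^n\times\{0\}$ is degenerate, and these parts can have any multiplicity. By an induction and a backward uniqueness theorem we show that such a shrinker agrees with $P$ on a far away open set. Backward uniqueness was first applied to the ends of shrinkers by L.~Wang \cite{Wang}.

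A smooth connected shrinker would now be flat by analyticity. Ours may have a singular set of codimension one, along which the vertical parts cross $P$. The main step is to carry flatness across this set. For an $n$-plane $S$ let $J(S)$ be the Jacobian of the orthogonal projection of $S$ to $P$. An $n$-varifold $V$ in $\Omega\times\R^m$ has \emph{at most one sheet} if
\begin{equation}\label{sheet}
\int\phi(x)J(S)\,dV\big((x,w),S\big)\leq\int_\Omega\phi\,dx\qquad\text{for every non-negative }\phi\in C_c(\Omega).
\end{equation}

\begin{mainthm}\label{T5}
Let $\Omega\subset\R^n$ be open and connected and let $\lambda\in\R$. Let $V$ be an integral $n$-varifold in $\Omega\times\R^m$ with at most one sheet and with generalized mean curvature $H=-\lambda X^\perp$. If $\Hn(\spt\|V\|\cap P)>0$, then $V$ contains $\Omega\times\{0\}$ with multiplicity one, and $J=0$ almost everywhere on the rest of $V$.
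\end{mainthm}

\begin{remark*}
Condition \eqref{sheet} cannot be dropped. Three half-planes meeting at equal angles, one of them lying in $P$, form a stationary varifold for which the conclusion fails.
\end{remark*}

Once Theorem \ref{T5} is known, the shrinker is the sum of $P$ and a purely vertical shrinker. A first variation identity shows that a non-zero vertical shrinker must reach height $\sqrt2$, the radius of the shrinking circle. This is the second use of $\Lambda<1$.

The idea behind Theorem \ref{T5} is a balance of forces. Suppose that several half-planes meet along a hyperplane of $P$, and that one of them lies in $P$. The vertical ones exert no horizontal force, and by \eqref{sheet} only one half-plane can pull in the opposite direction. That half-plane must then lie in $P$ as well. We choose a ball in which the density of $V$ is almost constant along the boundary of the flat region, and show that this picture persists there at all boundary points and scales. This step is in the spirit of the no-gap arguments of Simon \cite{Sim93}. The non-vertical part of $V$ is then a Lipschitz graph whose gradient vanishes on that boundary. A removability lemma of Rad\'o--Kr\'al type (compare \cite{Kral}) shows that the graph is analytic across it. No regularity of the vertical parts is needed.

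Two natural questions are not settled here. We do not classify the $1$-thin solutions, for which Theorem \ref{T4} fails, as $h_\epsilon$ shows. We also do not know whether $\sqrt2$ is optimal in the first part of Theorem \ref{T3}.

Section \ref{S2} collects the results we quote. Theorem \ref{T4} is proved in Section \ref{S3} and Theorem \ref{T5} in Section \ref{S4}. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Section \ref{S5}.

\section*{Nomenclature}

\begin{tabular}{ll}
$P$ & The horizontal plane $\R^n\times\{0\}$.\\
$J,\ \tau$ & Jacobian and tilt of an $n$-plane, see \eqref{Jtau}.\\
$\theta(X,r)$ & Monotone area ratio of a varifold, see Proposition \ref{Pvar}.\\
$\Heat$ & Heat operator along the flow, see \eqref{evol}.\\
$\Phi_{Y,s},\ \Theta(\mu,x_0)$ & Backward heat kernel and Gaussian density, see Subsection \ref{SSflow}.\\
$\F$ & Class of limits of thin graphs, see Definition \ref{Dthin}.\\
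$G(V),\ F(V)$ & Contact set with $P$ and its essential boundary, see Definition \ref{Dadm}.
\end{tabular}

\section{Preliminaries}\label{S2}

Points of $\R^{n+m}$ are written $X=(x,w)$, and we identify $P$ with $\R^n$. Open balls in $\R^n$, $\R^m$ and $\R^{n+m}$ are denoted by $B_r$, $B^m_r$ and $\BB_r$. The Lebesgue measure of $E\subset\R^n$ is $|E|$, and $\omega_n:=|B_1|$.

If $\alpha_1,\dots,\alpha_n\in[0,\pi/2]$ are the principal angles between an $n$-plane $S$ and $P$, we set
\begin{equation}\label{Jtau}
J(S):=\prod_i\cos\alpha_i,\qquad\tau(S):=\sum_i\sin^2\alpha_i .
\end{equation}
The traces on $S$ of the Hessians of $|w|^2$ and $|x|^2$ are $2\tau$ and $2(n-\tau)$. Since $J\geq J^2=\prod_i(1-\sin^2\alpha_i)$, we have
\begin{equation}\label{key}
1-\tau\leq J .
\end{equation}
By the area formula, a $C^1$ graph over $\Omega$ satisfies \eqref{sheet} with equality. Inequality \eqref{sheet} is preserved by translations and dilations. It is also preserved by varifold convergence, as one sees by inserting a cut-off in $w$.

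\subsection{Varifolds}

All varifolds have dimension $n$. The following facts are due to Allard \cite{All}; see also \cite[Chapters 4, 5 and 8]{Sim}.

\begin{proposition}\label{Pvar}
Let $V$ and $V_j$ be integral varifolds in an open subset of $\R^{n+m}$, with generalized mean curvatures $H$ and $H_j$.
\begin{enumerate}
\item If $|H|\leq K$, then $\theta(X,r):=e^{Kr}\|V\|(\BB_r(X))/(\omega_nr^n)$ is non-decreasing in $r$. It is at least $1$ when $X\in\spt\|V\|$.
\item If the $V_j$ have locally uniformly bounded mass and $H_j\to0$ locally uniformly, then a subsequence converges to a stationary integral varifold $W$. Limits of points of $\spt\|V_j\|$ belong to $\spt\|W\|$.
\item A stationary varifold in $\R^{n+m}$ whose area ratios at $X$ are constant is a cone with vertex $X$. A cone with vertices $0$ and $X$ is invariant under translations along $\R X$. If $H$ is locally bounded, blow-ups of $V$ at a point subconverge to stationary integral cones. If $V$ is itself a cone with vertex $0$, its tangent cones at $X\neq0$ are invariant along $\R X$.
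\item In the situation of (2), suppose that $W$ is $P$ with multiplicity one in $B_r(x)\times\R^m$, and let $r'<r$ and $s>0$. Then, for large $j$, the restriction of $V_j$ to $B_{r'}(x)\times B_s^m$ is the multiplicity one graph of a $C^{1,\alpha}$ map on $B_{r'}(x)$. These maps tend to $0$ in $C^1$.
\end{enumerate}
\end{proposition}

A $C^{1,\alpha}$ graph with $H=-\lambda X^\perp$ is smooth by Schauder theory, and it solves
\begin{equation}\label{ell}
g^{ij}\partial_{ij}u=\lambda(x\cdot Du-u).
\end{equation}
Smooth solutions of \eqref{ell} are real analytic \cite{Mor}. On a connected domain, the zero set of a solution is therefore either negligible or the whole domain.

\subsection{Smooth flows and Brakke flows}\label{SSflow}

Let $\mu_t$ be the area measure of a smooth mean curvature flow, with tangent planes $S$. Let $\psi\geq0$ be a $C^2$ function whose support meets the flow in a compact set on each compact time interval. Then
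\begin{equation}\label{evol}
\frac{d}{dt}\int\psi\,d\mu_t\leq\int\Heat\psi\,d\mu_t,\qquad\text{where }\Heat\psi:=\partial_t\psi-\tr_SD^2\psi .
\end{equation}
Set $\Phi_{Y,s}(X,t):=(4\pi(s-t))^{-n/2}e^{-|X-Y|^2/4(s-t)}$ for $t<s$. The weighted form of Huisken's monotonicity formula \cite{Hui,Eck} gives
\begin{equation}\label{mono}
\frac{d}{dt}\int\psi\,\Phi_{Y,s}\,d\mu_t\leq\int(\Heat\psi)\,\Phi_{Y,s}\,d\mu_t .
\end{equation}
We shall use these for $\psi=f_+^3$. In that case the chain rule gives $\Heat\psi\leq3f_+^2\,\Heat f$.

The next statement is White's local regularity theorem \cite{Whi05}.

\begin{thm}\label{White}
There exist $\epsilon_W,C_W>0$, depending only on $n$ and $m$, with the following property. Let $M_t$, $t\in(-r^2,0]$, be a smooth mean curvature flow, properly embedded in $\BB_r(X_0)$. Suppose that $\int_{M_t}\Phi_{Y,s}\,d\Hn\leq1+\epsilon_W$ whenever $Y\in\BB_r(X_0)$ and $-r^2<t<s\leq0$. Then the second fundamental form satisfies $|A|\leq C_W/r$ in $\BB_{r/2}(X_0)\times[-r^2/4,0]$.
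\end{thm}

For integral Brakke flows we refer to \cite{Ilm}. The first part of the next theorem is \cite[Theorem 7.1]{Ilm}. The second is the standard consequence of the monotonicity formula, see \cite{Whi97}.

\begin{thm}\label{Brakke}
\leavevmode
\begin{enumerate}
\item A sequence of integral Brakke flows with locally uniformly bounded mass has a subsequence such that $\mu^j_t\to\mu_t$ for every $t$, where $\mu$ is an integral Brakke flow. For almost every $t$, a further subsequence converges to the time $t$ slice in the sense of varifolds.
\item Let $(\mu_t)_{t<0}$ be an integral Brakke flow in $\R^{n+m}$ with $\mu_t(\BB_\rho(X))\leq C\rho^n$ for all $X$ and all $\rho>\sqrt{-t}$. Let $X_0=(x_0,0)$. Then the limit
\[
\Theta(\mu,x_0):=\lim_{t\uparrow0}\int\Phi_{X_0,0}\,d\mu_t
\]
exists. The parabolic blow-ups of $\mu$ at $(X_0,0)$ subconverge to tangent flows. Each of these is self-similar: its slice at time $t<0$ is the dilation by $\sqrt{-t}$ of an integral varifold $V$ with $H=-X^\perp/2$. Moreover $\Theta(\mu,x_0)=(4\pi)^{-n/2}\int e^{-|X|^2/4}\,d\|V\|$.
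\end{enumerate}
\end{thm}

Finally, we quote a special case of the backward uniqueness theorem of Escauriaza, Seregin and \v{S}ver\'ak \cite[Theorem 5.1]{ESS}.

\begin{thm}\label{BU}
Let $E\subset\R^n$ be an open half-space and let $u:E\times(-T,0]\to\R^m$ be continuous, and smooth for $t<0$. Assume that $u$, $Du$, $D^2u$ and $\partial_tu$ are bounded. If $|\partial_tu-\Delta u|\leq C(|u|+|Du|)$ and $u(\cdot,0)=0$, then $u\equiv0$.
\end{thm}

\section{Area bounds and limits of thin graphs}\label{S3}

From now on $\Lambda\in[0,1)$ is fixed. Subsection \ref{SSarea} is devoted to Theorem \ref{T4}. In Subsection \ref{SSlim} we use it to pass to the limit in sequences of thin graphs.

\subsection{The area estimate}\label{SSarea}

\begin{proof}[Proof of Theorem \ref{T4}]
Set $\kappa:=(1-\Lambda^2)/3$ and $c:=\kappa/(8n)$, and define $\epsilon_0>0$ by $(1+\kappa^{-1})\epsilon_0^2=c$. Consider
\[
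f(x,w,t):=|w|^2+2(1-\kappa)t-\frac{\kappa}{n}|x|^2+c .
\]
By Young's inequality, on the graph of $u$ we have
\[
|w|^2\leq(\Lambda^2+\kappa)(-2t)+(1+\kappa^{-1})\epsilon_0^2=-2(1-2\kappa)t+c .
\]
Hence, on the graph,
\[
f\leq2\kappa t-\frac\kappa n|x|^2+\frac{\kappa}{4n}.
\]
In particular $f\leq1$ there, and $f_+$ vanishes if $|x|\geq1/2$ or $t=-1$. By \eqref{key},
\[
\Heat f=2(1-\kappa)-2\tau+\frac{2\kappa}{n}(n-\tau)\leq2(1-\tau)\leq2J .
\]
Let $\mu_t$ be the area measure of the graph. From \eqref{evol} and the area formula we get
\[
\frac d{dt}\int f_+^3\,d\mu_t\leq6\int_{\{|x|<1/2\}}J\,d\mu_t\leq6\omega_n .
\]
Thus $\int f_+^3\,d\mu_t\leq6\omega_n$ for all $t\in[-1,0]$. Let $r_0:=\sqrt{c/6}$. For $|x|<r_0$ and $t\in[-r_0^2,0]$ we have $f\geq c-3r_0^2=c/2$. The statement follows with $C_0:=48\,\omega_nc^{-3}$.
\end{proof}

\subsection{Limit flows}\label{SSlim}

\begin{definition}\label{Dthin}
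A \emph{thin sequence} is a sequence of smooth solutions $u_j:B_{R_j}\times[-R_j^2,0]\to\R^m$ of \eqref{MCF} such that $|u_j|\leq\Lambda\sqrt{-2t}+\epsilon_j$, where $R_j\to\infty$ and $0<\epsilon_j\to0$. We write $\mu^j_t$ for the area measure of the graph of $u_j(\cdot,t)$. The class $\F$ consists of the integral Brakke flows $(\mu_t)_{t<0}$ in $\R^{n+m}$ such that, for some thin sequence, $\mu^j_t\to\mu_t$ for almost every $t$.
\end{definition}

\begin{proposition}\label{Pclass}
\leavevmode
\begin{enumerate}
\item Every thin sequence subconverges to an element of $\F$.
\item Let $\mu\in\F$ and $t<0$. Then $\spt\,\mu_t\subset\{|w|\leq\Lambda\sqrt{-2t}\}$, and $\mu_t(B_\rho(x_0)\times\R^m)\leq C(n,\Lambda)\rho^n$ for all $x_0\in\R^n$ and $\rho>\sqrt{-t}$. Almost every time slice has at most one sheet.
\item If $\mu\in\F$ and $X_0\in P$, then every tangent flow of $\mu$ at $(X_0,0)$ belongs to $\F$.
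\end{enumerate}
\end{proposition}

\begin{proof}
Fix $x_0$ and $\rho$, and put $R:=\rho/r_0$. For large $j$, Theorem \ref{T4} applies to $R^{-1}u_j(x_0+Rx,R^2t)$. It gives
\[
\mu_t^j(B_\rho(x_0)\times\R^m)\leq C_0r_0^{-n}\rho^n\qquad\text{for }t\in[-\rho^2,0].
\]
Theorem \ref{Brakke} now yields (1), and it yields (2) for almost every $t$. By Brakke's inequality, $\int\psi\,d\mu_t\leq\liminf_{s\uparrow t}\int\psi\,d\mu_s$ for every non-negative $\psi\in C^2_c$. So the bounds on the support and on the mass hold for every $t$.

The class $\F$ is invariant under horizontal translations and parabolic dilations. To prove (3), it is then enough to show that an integral Brakke flow $\nu$ which is a limit of flows $\nu^i\in\F$ belongs to $\F$. By the mass bounds and dominated convergence, convergence at almost every time implies weak convergence of the space-time measures $d\nu^i_t\,dt$. This convergence is metrizable. A diagonal argument gives a thin sequence whose space-time measures converge to $d\nu_t\,dt$. By (1), a subsequence converges at almost every time, and its limit agrees with $\nu_t$ for almost every $t$.
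\end{proof}

At points of the final slice where the density is at most one, the approximating graphs are uniformly smooth.

\begin{lemma}\label{Lreg}
Let $\mu\in\F$ be the limit of a thin sequence $u_j$, and assume that $\Theta(\mu,x_0)\leq1$. Then $Du_j(x_0,0)\to0$. Moreover, for some $\sigma>0$, a subsequence of $u_j$ converges on $B_\sigma(x_0)\times[-\sigma^2,0]$, uniformly with all derivatives, to a solution of \eqref{MCF} with bounded derivatives.
\end{lemma}

\begin{proof}
Let $X_0:=(x_0,0)$ and $\psi:=(1-|x-x_0|^2-2nt)_+^3$. Since $\Heat(1-|x-x_0|^2-2nt)=-2\tau$, we have $\Heat\psi\leq0$. Also $\psi\leq(1-2nt)^3$. We can therefore choose $t_1\in(-1,0)$ such that $\mu^j_{t_1}\to\mu_{t_1}$ and
\[
\int\psi\,\Phi_{X_0,0}\,d\mu_{t_1}<1+\epsilon_W/3 .
\]
The measures $\psi\mu^j_{t_1}$ have bounded mass and are supported in a fixed compact set. Hence there is $r\in(0,\sqrt{-t_1}/2)$ such that, for large $j$,
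\[
\int\psi\,\Phi_{Y,s}\,d\mu^j_{t_1}<1+\epsilon_W/2\qquad\text{for all }Y\in\BB_r(X_0),\ s\in(-r^2,0].
\]
By \eqref{mono}, the same bound holds with $t_1$ replaced by any $t\in(t_1,s)$. On $\BB_r(X_0)$ we have $\psi\geq(1-r^2)^3$. After decreasing $r$, Theorem \ref{White} gives $|A|\leq K$ on the graphs in $\BB_{r/2}(X_0)\times[-r^2/4,0]$, with $K$ independent of $j$.

Let $\sigma$ be small compared with $r$, let $t\in[-4\sigma^2,0]$ and set $b:=\sqrt{-2t}+\epsilon_j$. For large $j$ we have $\sqrt b\leq r/4$, and the graph of $u_j(\cdot,t)$ over $B_{2\sigma}(x_0)$ lies in $\BB_{r/4}(X_0)$. Take a unit speed geodesic of the graph which starts in this region and has length $\sqrt b$. Along it $|w|\leq b$ and $|w''|\leq K$, so Taylor's formula gives
\[
|w'(0)|\leq(2+K)\sqrt b .
\]
At $t=0$ we have $b=\epsilon_j$, and therefore $Du_j(x_0,0)\to0$. If $\sigma$ is small enough, the same inequality bounds $Du_j$ on $B_{2\sigma}(x_0)\times[-4\sigma^2,0]$. The curvature bound then controls $D^2u_j$. The interior estimates for flows of bounded curvature (see \cite{Eck}) control all higher derivatives on the smaller cylinder.
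\end{proof}

\section{Unique continuation across vertical parts}\label{S4}

This section contains the proof of Theorem \ref{T5} and is independent of the previous one. In Subsection \ref{SSbal} we describe the varifold near well chosen boundary points of its flat part. In Subsection \ref{SSrem} we show that such points do not exist.

\begin{definition}\label{Dadm}
Let $\Omega\subset\R^n$ be open. An integral varifold $V$ in $\Omega\times\R^m$ is \emph{admissible} if it has at most one sheet and $H=-\lambda X^\perp$ for some $\lambda\in\R$. We set
\begin{align*}
G=G(V)&:=\{x\in\Omega:(x,0)\in\spt\|V\|\},\\
F=F(V)&:=\{x\in\Omega:0<|G\cap B_r(x)|<|B_r|\text{ for all small }r>0\}.
\end{align*}
An \emph{admissible cone} is a stationary integral cone in $\R^{n+m}$, with vertex $0$, that has at most one sheet.
\end{definition}

The sets $F\subset G$ are closed in $\Omega$. Tangent cones of admissible varifolds are admissible cones. We record three elementary properties.

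\begin{lemma}\label{Lbasic}
Let $V$ be admissible.
\begin{enumerate}
\item If $O\subset\Omega\setminus F$ is open and connected, then either $|G\cap O|=0$ or $O\subset G$.
\item If $V$ is a multiplicity one $C^{1,\alpha}$ graph over $B_r(x)$ in $B_r(x)\times B^m_s$, then $F\cap B_r(x)=\emptyset$.
\item If $G=\Omega$, then $\|V\|\mres P=\Hn\mres(\Omega\times\{0\})$, and $J=0$ at $\|V\|$-almost every point outside $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near each point of $O$ the set $G$ has zero or full measure. The two alternatives define disjoint open sets, and $G$ is closed, so (1) follows. In (2), the set $G\cap B_r(x)$ is the zero set of an analytic map.

In (3), the density of $V$ is at least $1$ on $\Omega\times\{0\}$, and the approximate tangent plane is $P$ almost everywhere on this set. Its contribution to the left hand side of \eqref{sheet} is therefore already at least $\int\phi\,dx$. This forces multiplicity one on $P$ and $J=0$ elsewhere.
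\end{proof}

\subsection{Open books and balanced balls}\label{SSbal}

We start with the balance of forces mentioned in the Introduction.

\begin{lemma}\label{Lbook}
Let $W$ be an admissible cone which is invariant along an $(n-1)$-dimensional subspace $L\subset P$. If $|G(W)|>0$, then $G(W)=\R^n$, and outside $L\times\R^m$ the cone $W$ is $P$ with multiplicity one.
\end{lemma}

\begin{proof}
The cross-section of $W$ is a one-dimensional stationary integral cone. So $W$ is a finite sum of distinct half-planes $L+\R_+v_i$ with positive integer multiplicities $q_i$. Here the $v_i$ are unit vectors orthogonal to $L$, and $\sum_iq_iv_i=0$.

Since $|G(W)|>0$, one of these vectors lies in $P$. Call it $e$. If $\pm v_i\cdot e>0$, the corresponding half-plane projects bijectively onto $\{\pm x\cdot e>0\}$, and it contributes $q_i\int_{\{\pm x\cdot e>0\}}\phi\,dx$ to \eqref{sheet}. Hence each sign occurs for at most one index, and that index has $q_i=1$. The equation $\sum_iq_i\,v_i\cdot e=0$ now shows that $-e$ is one of the $v_i$. All the remaining $v_i$ are orthogonal to $e$, so their half-planes lie in $L\times\R^m$.
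\end{proof}

\begin{definition}
Let $V$ be admissible and set $\gamma:=2^{-n-1}$. A ball $B_r(x)\subset\Omega$ is \emph{balanced} if $x\in F$ and
\[
\gamma\leq\frac{|G\cap B_r(x)|}{|B_r|}\leq1-\gamma .
\]
\end{definition}

\begin{lemma}\label{Lexist}
Let $V$ be admissible. Every open set $O\subset\Omega$ that meets $F$ contains the closure of a balanced ball.
\end{lemma}

\begin{proof}
Take a ball centred on $F$ and compactly contained in $O$. It contains a point where $G$ has density $1$ and a point where $G$ has density $0$. For small $s$, by continuity, there is a point $z$ on the segment between them with $|G\cap B_s(z)|=|B_s|/2$. By Lemma \ref{Lbasic}(1), $B_s(z)$ contains some $x\in F$. The ball $B_{2s}(x)$ contains $B_s(z)$, so it is balanced. Its closure lies in $O$ if $s$ is small.
\end{proof}

The next lemma allows us to apply Lemma \ref{Lbook} to blow-ups along balanced balls.

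\begin{lemma}\label{Lpos}
Let $V$ be admissible. Let $B_{r_j}(x_j)$ be balanced balls, with $r_j\to0$ and with centres in a compact subset of $\Omega$. Let $V_j$ be the image of $V$ under $X\mapsto(X-(x_j,0))/r_j$. Then a subsequence of $V_j$ converges to a stationary integral varifold $W$ in $\R^{n+m}$, which has at most one sheet and satisfies $|G(W)|>0$.
\end{lemma}

\begin{proof}
The limit exists by Proposition \ref{Pvar}(1) and (2), and it inherits \eqref{sheet}. Set $G_j:=(G-x_j)/r_j$. We may assume that the sets $G_j\cap\bar B_1$ converge in the Hausdorff distance to a compact set. This set is contained in $G(W)$. Each of its neighbourhoods contains $G_j\cap\bar B_1$ for large $j$, so it has measure at least $\gamma\omega_n$.
\end{proof}

We now show that, in a suitable region, balance passes from one scale to the next.

\begin{proposition}\label{Pbal}
Let $V$ be admissible with $F\neq\emptyset$, and let $\eta>0$. There exists an open set $O\subset\Omega$ meeting $F$ such that every balanced ball $B_r(x)$ with closure in $O$ has the following properties.
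\begin{enumerate}
\item If $y\in F\cap B_{r/2}(x)$ and $r/4\leq\rho\leq r/2$, then $B_\rho(y)$ is balanced.
\item If $|z-x|=\dist(z,F)=r/2$, then in $B_{r/8}(z)\times B^m_{r/8}$ the varifold $V$ is the multiplicity one graph of a smooth map $v$ on $B_{r/8}(z)$, with $|v|\leq\eta r$ and $|Dv|\leq\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: choice of the region.}
Fix an open set $\Omega'\subset\subset\Omega$ that meets $F$. Define $\theta$ as in Proposition \ref{Pvar}, using a bound for $|H|$ on a neighbourhood of $\bar\Omega'\times\{0\}$. Let
\[
\theta_*:=\inf_{x\in F\cap\Omega'}\ \lim_{r\downarrow0}\theta(x,r).
\]
For each $j$ pick $p_j\in F\cap\Omega'$ and a radius smaller than $1/j$ at which $\theta(p_j,\cdot)<\theta_*+1/(2j)$. We compare balls with nearby centres and use monotonicity. This gives $s_j\in(0,1/j)$ and a ball $O_j\subset\Omega'$ centred at $p_j$, of radius at most $s_j/j$, such that
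\begin{equation}\label{pinch}
\theta_*\leq\theta(y,\rho)\leq\theta_*+1/j\qquad\text{for all }y\in F\cap O_j,\ 0<\rho\leq s_j .
\end{equation}
We claim that $O=O_j$ works for large $j$. Otherwise, along a subsequence, there are balanced balls $B_{r_j}(x_j)$ with closure in $O_j$ for which (1) or (2) fails. Let $V_j\to W$ and $G_j$ be as in Lemma \ref{Lpos}, and set $F_j:=(F-x_j)/r_j$. We may assume that $F_j\cap\bar B_1$ converges in the Hausdorff distance to a compact set $F_\infty\ni0$.

\emph{Step 2: the limit is an open book.}
Since $s_j/r_j\to\infty$, \eqref{pinch} implies that $\|W\|(\BB_R(y))=\theta_*\omega_nR^n$ for all $y\in F_\infty$ and $R>0$. By Proposition \ref{Pvar}(3), $W$ is an admissible cone, and it is invariant along the linear span $L'\subset P$ of $F_\infty$.

Suppose that $\dim L'\leq n-2$. For small $\delta>0$, the open set $\{y\in B_1:\dist(y,L')>\delta\}$ is then connected and has measure larger than $(1-\gamma)\omega_n$. It misses $F_j$ for large $j$. By Lemma \ref{Lbasic}(1), this contradicts the fact that $B_{r_j}(x_j)$ is balanced.

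Hence $L'$ contains a subspace $L$ of dimension $n-1$. By Lemma \ref{Lbook}, $W$ is $P$ with multiplicity one outside $L\times\R^m$. By Proposition \ref{Pvar}(4) and Lemma \ref{Lbasic}(2), every point of $\R^n\setminus L$ has a neighbourhood that misses $F_j$ for large $j$. Thus $F_\infty\subset L$.

For small $\delta$ and large $j$, the set $G_j$ has zero or full measure in each of the two components of $\{y\in B_1:\dist(y,L)>\delta\}$. Because the balls are balanced, the two components are of opposite types. So, along a subsequence, $G_j\cap B_1$ converges in measure to one of the two half-balls bounded by $L$. It follows from Lemma \ref{Lbasic}(1) that every ball in $B_1$ centred on $L$ meets $F_j$ for large $j$. Hence $L\cap B_1\subset F_\infty$.

\emph{Step 3: conclusion.}
Let $y_j\in F_j\cap B_{1/2}$ and $\rho_j\in[1/4,1/2]$. Every limit point of $y_j$ lies in $L$, so
\[
|G_j\cap B_{\rho_j}(y_j)|/|B_{\rho_j}|\to1/2 .
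\]
Since $\gamma\leq1/4$, property (1) holds for large $j$.

Now let $z_j$ satisfy $|z_j|=\dist(z_j,F_j)=1/2$, and assume that $z_j\to z$. The ball $B_{1/2}(z)\subset B_1$ misses $F_\infty$, and so it misses $L$. Therefore $W$ is $P$ with multiplicity one in $B_{1/2}(z)\times\R^m$. By Proposition \ref{Pvar}(4), property (2) also holds for large $j$. This is a contradiction.
\end{proof}

\subsection{Removing the boundary of the flat part}\label{SSrem}

The following lemma is a variant, for rough coefficients, of Kr\'al's theorem on harmonic functions \cite{Kral}. Its proof uses Alexandrov's contact set argument.

\begin{lemma}\label{LRado}
There exists $\eta_0=\eta_0(n)\in(0,1/2)$ with the following property. Let $B\subset\R^n$ be a ball and let $Z\subset B$ be relatively closed with $|Z|=0$. Let $v:B\to\R$ be Lipschitz and of class $C^2$ on $B\setminus Z$. Assume that $v(x)=o(|x-y|)$ as $x\to y$, for every $y\in Z$. Let $a=(a^{ij})$ be a measurable symmetric matrix field with $|a-I|\leq\eta_0$. If $a^{ij}\partial_{ij}v$ is bounded on $B\setminus Z$, then $v\in W^{2,n+1}_{loc}(B)$.
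\end{lemma}

\begin{proof}
Set $p:=n+1$. By the Calder\'on--Zygmund estimate \cite[Chapter 9]{GT} and a Neumann series, if $\eta_0$ is small then $a^{ij}\partial_{ij}$ maps $W^{2,p}(B)\cap W^{1,p}_0(B)$ onto $L^p(B)$.

Let $\zeta\in C_c^\infty(B)$. The function $a^{ij}\partial_{ij}(\zeta v)$ is bounded on $B\setminus Z$. Hence there is $\xi\in W^{2,p}(B)\cap W^{1,p}_0(B)\subset C^1(\bar B)$ such that $q:=\zeta v-\xi$ satisfies $a^{ij}\partial_{ij}q=0$ almost everywhere in $B\setminus Z$. The function $q$ is differentiable at every point of $B$ and vanishes on $\partial B$. It suffices to show that $q\equiv0$.

Suppose that $\max q>0$, and let
\[
\Gamma:=\{x\in B:q(y)\leq q(x)+Dq(x)\cdot(y-x)\text{ for all }y\in B\}.
\]
For every small vector $\ell$, the function $q(x)-\ell\cdot x$ has an interior maximum. So $Dq(\Gamma)$ contains a ball.

A continuous map $T\in W^{1,p}_{loc}$ with $p>n$ is differentiable almost everywhere, and $|T(E)|\leq\int_E|\det DT|$ for every measurable set $E$ (see \cite{MM}). On $Z$ we have $Dq=-D\xi$, so $|Dq(Z)|=0$. At almost every point of $\Gamma\setminus Z$ we have both $D^2q\leq0$ and $a^{ij}\partial_{ij}q=0$, and hence $D^2q=0$. So $|Dq(\Gamma\setminus Z)|=0$ as well, a contradiction. The same argument applies to $-q$.
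\end{proof}

We say that an admissible cone $W$ is \emph{rigid} if either $|G(W)|=0$ or $G(W)=\R^n$. The next proposition reduces Theorem \ref{T5} to the case of cones.

\begin{proposition}\label{Pcone}
Let $V$ be admissible in $\Omega\times\R^m$. If all tangent cones of $V$ at points of $\Omega\times\{0\}$ are rigid, then $F(V)=\emptyset$.
\end{proposition}

\begin{proof}
Suppose that $F\neq\emptyset$. Let $O$ be given by Proposition \ref{Pbal} with $\eta:=\min\{1/16,\eta_0\}$. By Lemma \ref{Lexist} there is a balanced ball $B_r(x)$ with closure in $O$. We apply Proposition \ref{Pbal}(1) to this ball, and then repeatedly to balls centred at $y$. This shows that
\begin{equation}\label{allbal}
B_\rho(y)\text{ is balanced for all }y\in F\cap B_{r/2}(x)\text{ and }0<\rho\leq r/2 .
\end{equation}
Let $B:=B_{r/8}(x)$. By \eqref{allbal}, $G$ does not have density $1$ at any point of $F\cap B$. Since $F\subset G$, we get $|F\cap B|=0$.

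\emph{Step 1: the horizontal sheet.}
Let $z\in B\setminus F$, let $d(z):=\dist(z,F)<r/8$, and let $y\in F$ be a nearest point to $z$. Then $y\in B_{r/4}(x)$. By \eqref{allbal}, Proposition \ref{Pbal}(2) applies to $B_{2d(z)}(y)$. So in $B_{d(z)/4}(z)\times B^m_{d(z)/4}$ the varifold $V$ is the graph of a smooth map $v_z$, with $|v_z|\leq d(z)/8$ and $|Dv_z|\leq\eta$.

Set $u(z):=v_z(z)$. This is the only $w$ with $|w|<d(z)/4$ and $(z,w)\in\spt\|V\|$. If $|z'-z|<d(z)/4$, then $|v_z(z')|\leq d(z)/8<d(z')/4$, so $u(z')=v_z(z')$. Hence $u$ is a smooth solution of \eqref{ell} on $B\setminus F$, with $|Du|\leq\eta$ and $|u|\leq\dist(\cdot,F)/8$. We extend it by zero on $F\cap B$. The extension is $1$-Lipschitz on $B$, and
\begin{equation}\label{zero}
\{u=0\}=G\cap B .
\end{equation}

\emph{Step 2: $u(z)=o(|z-y|)$ at every $y\in F\cap B$.}
Otherwise there are $\delta\in(0,1)$ and $z_j\to y$ with $|u(z_j)|\geq\delta\rho_j$, where $\rho_j:=|z_j-y|>0$. Let $V_j$ be the blow-ups of $V$ at $(y,0)$ at scale $\rho_j$. By \eqref{allbal} and Lemma \ref{Lpos}, they subconverge to a tangent cone $W$ with $|G(W)|>0$. Since $W$ is rigid, Lemma \ref{Lbasic}(3) gives $J=0$ at $\|W\|$-almost every point outside $P$.

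On the ball $B_{\delta\rho_j/2}(z_j)$ we have $\delta\rho_j/2\leq|u|\leq2\rho_j$. After rescaling, the graph of $u$ over this ball is a part of $V_j$ lying in the compact set $\mathcal K:=\bar B_2\times\{\delta/2\leq|w|\leq2\}$. Therefore
\[
\int_{\mathcal K}J\,dW\geq\limsup_j\int_{\mathcal K}J\,dV_j\geq|B_{\delta/2}|>0,
\]
which is a contradiction.

\emph{Step 3: conclusion.}
On $B\setminus F$ we have $|g^{-1}-I|\leq|Du|^2\leq\eta_0$, and the right hand side of \eqref{ell} is bounded. By Step 2, Lemma \ref{LRado} applies to each component of $u$, with $Z=F\cap B$. So $u\in W^{2,n+1}_{loc}(B)\subset C^{1,\alpha}_{loc}(B)$, and \eqref{ell} holds almost everywhere. It follows that $u$ is analytic in $B$.

Since $x\in F$, \eqref{zero} shows that the zero set of $u$ has positive measure and is not all of $B$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
We first prove, by Federer's dimension reduction, that every admissible cone $W$ is rigid. Let $L\subset P$ be the largest subspace of $P$ along which $W$ is invariant. We argue by descending induction on $\dim L$.

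If $\dim L\geq n-1$, the claim follows from Lemma \ref{Lbook}. If $\dim L\leq n-2$, then $\R^n\setminus L$ is connected. The tangent cones of $W$ at a point $y\in P\setminus L$ are admissible and invariant along $L+\R y$, so they are rigid by the inductive hypothesis. Proposition \ref{Pcone}, applied on $\R^n\setminus L$, shows that $F(W)\subset L$. By Lemma \ref{Lbasic}(1), either $|G(W)|=0$ or the closed set $G(W)$ contains $\R^n\setminus L$. Hence $W$ is rigid.

Now let $V$ be as in the statement. Proposition \ref{Pcone} gives $F(V)=\emptyset$. Since $\Omega$ is connected and $|G(V)|>0$, we obtain $G(V)=\Omega$. The conclusion follows from Lemma \ref{Lbasic}(3).
\end{proof}

\section{The Liouville theorem}\label{S5}

In Subsection \ref{SSshr} we classify the self-similar flows in $\F$ and deduce Theorems \ref{T1} and \ref{T2}. Subsection \ref{SSsol} deals with solitons.

\subsection{Self-similar limits and the gradient estimate}\label{SSshr}

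\begin{proposition}\label{Pshr}
If $\mu\in\F$ is self-similar, then $\mu_t\leq\Hn\mres P$ for every $t<0$. As a consequence, $\Theta(\mu,x_0)\leq1$ for every $\mu\in\F$ and every $x_0\in\R^n$.
\end{proposition}

\begin{proof}
The second statement follows from the first, by Theorem \ref{Brakke}(2) and Proposition \ref{Pclass}(3).

Let $\mu\in\F$ be self-similar and let $V$ be its slice at time $-1$. By Proposition \ref{Pclass}(2), $V$ is admissible with $\lambda=1/2$, it has polynomial mass growth, and $|w|^2\leq2\Lambda^2$ on its support. The mass growth allows us to test the equation $H=-X^\perp/2$ with the vector field $e^{-|X|^2/4}(0,w)$. This gives
\begin{equation}\label{ident}
\int\Big(\tau-\frac{|w|^2}{2}\Big)e^{-|X|^2/4}\,dV=0 .
\end{equation}
Let $L\subset P$ be the largest subspace of $P$ along which $V$ is invariant. We argue by descending induction on $\dim L$.

If $L=P$, then almost every tangent plane of $V$ is $P$, so $\tau=0$ and $J=1$. By \eqref{ident}, $V$ is supported in $P$. By \eqref{sheet}, $\|V\|\leq\Hn\mres P$.

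Assume now that $L\neq P$.

\emph{Step 1: the flow is smooth far from $L$.}
Let $\Sigma$ be the unit sphere of $P\cap L^\perp$ and let $x_0\in\Sigma$. Every tangent flow of $\mu$ at $((x_0,0),0)$ is a self-similar element of $\F$, and it is invariant along $L$. It is also invariant along $\R x_0$. Indeed, the blow-up at scale $\rho$ is invariant under the parabolic dilation with centre $((-x_0/\rho,0),0)$ and factor $1+s\rho$. As $\rho\to0$, these maps converge to the translation by $sx_0$. The inductive hypothesis therefore gives $\Theta(\mu,x_0)\leq1$.

We apply Lemma \ref{Lreg} at each point of the compact set $\Sigma$. This gives $T>0$ and a neighbourhood of $\Sigma$ in $\R^n$ over which $\mu_t$, for $t\in(-T,0)$, is the area measure of the graph of a solution $u$ of \eqref{MCF} with bounded derivatives. This holds at first for almost every $t$, and then for every $t$ by continuity.

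Using the invariance along $L$ and under the parabolic dilations with factor at least $1$, we obtain the same description on the whole of $\{\dist(\cdot,L)>1\}\times(-T,0)$. There we have
\[
|Du|+|D^2u|\leq C,\qquad|u|\leq\sqrt{-2t}.
\]

\emph{Step 2: $V$ contains $P$.}
On the same set,
\[
|\partial_tu-\Delta u|=|(g^{ij}-\delta^{ij})\partial_{ij}u|\leq C|Du|,
\]
and $u$ extends continuously by zero to $t=0$. Fix $x_0\in\Sigma$ and apply Theorem \ref{BU} on the half-space $\{x\cdot x_0>1\}$. We get $u\equiv0$ there, so $G(V)$ contains a half-space. By Theorem \ref{T5}, $\|V\|\mres P=\Hn\mres P$, and $J=0$ almost everywhere outside $P$.

\emph{Step 3: there is no vertical part.}
Almost everywhere on $P$ the integrand in \eqref{ident} vanishes. Almost everywhere outside $P$, \eqref{key} gives $\tau\geq1$, and so
\[
\tau-|w|^2/2\geq1-\Lambda^2>0 .
\]
Hence $\|V\|(\R^{n+m}\setminus P)=0$, which completes the induction.
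\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose the statement is false. Then there are $\delta_j\to0$ and solutions $v_j$ on $B_1\times(-1,0)$ with $|v_j|\leq\Lambda\sqrt{-2t}+\delta_j$, together with points $(x_j,t_j)\in B_{1/2}\times(-\delta_j^2,0)$ at which $|Dv_j|>\eta$. Set
\[
u_j(x,t):=\delta_j^{-1/2}\,v_j\big(x_j+\delta_j^{1/2}x,\;t_j+\delta_jt\big),\qquad R_j:=\delta_j^{-1/2}/4 .
\]
For large $j$, $u_j$ is a smooth solution on $B_{R_j}\times[-R_j^2,0]$, and $|u_j|\leq\Lambda\sqrt{-2t}+3\delta_j^{1/2}$. So $u_j$ is a thin sequence, and a subsequence converges to some $\mu\in\F$.

By Proposition \ref{Pshr}, $\Theta(\mu,0)\leq1$. Lemma \ref{Lreg} then gives $Du_j(0,0)\to0$ along this subsequence. This contradicts $|Du_j(0,0)|>\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $\eta>0$ and let $\epsilon$ be given by Theorem \ref{T2}. Since $u$ is $\Lambda$-thin and continuous, there is a constant $C$ such that
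\[
|u(x,t)|\leq\Lambda\sqrt{-2t}+\frac\epsilon4\big(|x|+\sqrt{-t}\big)+C\qquad\text{on }\R^n\times(-\infty,0].
\]
For $R\geq2C/\epsilon$, the solution $R^{-1}u(Rx,R^2t)$ satisfies the hypothesis of Theorem \ref{T2}. Hence $|Du|\leq\eta$ on $B_{R/2}\times(-\epsilon^2R^2,0)$. Letting $R\to\infty$ and then $\eta\to0$, we get $Du\equiv0$. By \eqref{MCF}, $\partial_tu\equiv0$ as well.
\end{proof}

\subsection{Applications to solitons}\label{SSsol}

\begin{proof}[Proof of Theorem \ref{T3}]
In case (1), the map $u(x,t):=\sqrt{1-t}\,U(x/\sqrt{1-t})$ solves \eqref{MCF} for $t\leq0$. With $\Lambda:=\sup|U|/\sqrt2<1$ we have $|u|\leq\Lambda\sqrt{-2t}+\sqrt2$. By Theorem \ref{T1}, $u$ is constant in space and time, which forces $U\equiv0$.

In case (2), the map $u(x,t):=U(x-te)$ solves \eqref{MCF}. For some $\Lambda<1$ and $C>0$ we have $|U(x)|\leq\Lambda\sqrt{2|x|}+C$, and hence
\[
|u(x,t)|\leq\Lambda\sqrt{-2t}+\sqrt{2|x|}+C .
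\]
So $u$ is $\Lambda$-thin, and Theorem \ref{T1} shows that $U$ is constant.

It remains to construct the example. Take $e=e_1$ and $U(x):=f(x_1)(\cos x_2,\sin x_2,0,\dots,0)$. Then $U(x-te_1)$ solves \eqref{MCF} exactly when
\[
f'=p,\qquad p'=(1+p^2)\Big(\frac f{1+f^2}-p\Big).
\]
The origin is a saddle point of this system, with eigenvalues $(-1\pm\sqrt5)/2$. One branch of its unstable manifold enters the half-strip $\{f>0,\ 0<p<1\}$. This half-strip is forward invariant, because $p'>0$ when $p=0$ and $p'<0$ when $p=1$. The corresponding solution is therefore defined on $\R$, the function $f$ is increasing, and $f\to0$ as $x_1\to-\infty$.

If $f$ had a finite limit $f_\infty$ at $+\infty$, the second equation would give $p\to f_\infty/(1+f_\infty^2)>0$, which is absurd. So $f\to\infty$, and the same equation gives $p\to0$. Finally,
\[
(fp)'=p^2+(1+p^2)\Big(\frac{f^2}{1+f^2}-fp\Big),
\]
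so $fp\to1$. Hence $f(x_1)^2/x_1\to2$ as $x_1\to+\infty$, and $\limsup_{|x|\to\infty}|U(x)|^2/|x|=2$.
\end{proof}

\end{document}
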